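# Robustness of kernel pairwise learning without convexity or smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christmann and Zhou proved that regularized pairwise learning has a bounded influence function and is qualitatively robust if the loss is Lipschitz, convex and twice continuously differentiable. They left the influence function for non-convex losses open. We remove both convexity and differentiability. For every weakly convex Lipschitz loss and every distribution, the influence function exists and is bounded for almost every centre of the penalty. For losses of residual differences, this applies to the unmodified estimator at almost every shift of the regression function. We prove a dimension-free tail bound for the sensitivity. For the minimum error entropy loss, the estimator is Fréchet differentiable on an open dense set of distributions, and robustness fails at every distribution outside that set. Examples show that neither "almost every" nor weak convexity can be dropped.

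## 1. Known results and what is new

Christmann and Zhou [1] use a bounded continuous kernel and a convex Lipschitz pairwise loss with bounded continuous second derivatives. At every distribution they prove that:

- the estimator has a bounded Gâteaux derivative, hence a bounded influence function (Theorem 5.3, Corollary 5.4);
- the estimator is qualitatively robust, and so is its bootstrap if the sample space is compact (Theorem 5.5).

For non-convex losses, such as the minimum error entropy (MEE) loss, they control only the optimal value. The influence function of the estimator is the first open problem in their Section 6.

Gensler and Christmann [2] extend the two theorems to bivariate predictors, keeping convexity, two derivatives and, for the bootstrap, compactness. For nonsmooth convex pairwise losses, bias bounds are known [2, 3]. Strohriegl's bootstrap theorem for independent data [4] assumes a totally bounded space.

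More is known for losses of a single observation. Qualitative robustness holds for continuous convex Lipschitz losses [5]. Influence functions for the pinball and ε-insensitive losses were obtained under conditions on the conditional distributions [6]. For smooth non-convex losses there are influence and stability results under additional regularity conditions [7, 8].

We prove the following for losses of any number of observations.

1. The influence function exists generically for all weakly convex Lipschitz losses, with no assumption on the distribution and with an explicit tail bound (Theorem 1). This covers the MEE, absolute value and hinge ranking losses, which are listed in [1] but excluded from its main theorems.
2. Under the hypotheses of [1], Gâteaux differentiability improves to Fréchet differentiability at every distribution (Theorem 2).
3. Qualitative robustness of the estimator and its bootstrap needs neither differentiability nor compactness. Generically it does not need convexity either (Theorem 3).
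4. For MEE and similar losses we determine where robustness holds (Theorem 4).

All results concern global minimizers and a fixed regularization parameter.

The main estimate adapts the contact-set argument of Alexandrov, Bakelman, Pucci and Jensen (see [9, Lemma A.3]) to Gaussian measures. In finite dimensions, generic uniqueness and nondegeneracy of minimizers are known; see Cox [10] and, with quantitative estimates, Khanin and Zhang [11]. We also use the device behind Stepanov's differentiability theorem, and Hampel's scheme for proving qualitative robustness [12].

## 2. Setting and results

Let $Z$ be a Polish space, $H$ a separable Hilbert space, $m,q\ge1$ and $\lambda>0$. For $\omega\in Z^m$ let $A_\omega:H\to\mathbb R^q$ be linear, Borel in $\omega$, and of Hilbert–Schmidt norm at most $\kappa$. Throughout, $L:Z^m\times\mathbb R^q\to\mathbb R$ is Borel and
$$|L(\omega,t)-L(\omega,s)|\le c\,|t-s|.$$
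For a law $P$ on $Z$ and a centre $h\in H$, put
$$\ell_\omega(f)=L(\omega,A_\omega f)-L(\omega,0),\qquad R_\mu(f)=\int\ell_\omega(f)\,d\mu(\omega),$$
$$F_{P,h}(f)=R_{P^m}(f)+\lambda\|f-h\|^2,\qquad S(P,h)=\operatorname{argmin}F_{P,h}.$$
The method of [1] is the case $h=0$, $m=q=2$, $A_\omega f=(f(x),f(x'))$, where $H$ is a reproducing kernel Hilbert space (RKHS). That of [2] has $A_\omega f=f(x,x')$.

The following hypotheses are assumed only where stated.

- **(W)** Weak convexity: for some $\beta\ge0$, all the functions $t\mapsto L(\omega,t)+\beta|t|^2$ are convex.
- **(D)** Each $L(\omega,\cdot)$ is $C^2$, and $\nabla_t^2L$ is uniformly bounded. This implies (W).
- **(C)** $A_\omega$ and $L(\omega,t)-L(\omega,0)$ are continuous in $(\omega,t)$.

"For almost every $h$" means outside a Borel set that is null for every nondegenerate Gaussian measure on $H$. We write $d_{TV}(P,Q)=\sup_E|P(E)-Q(E)|$.

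Call $(P,h)$ **regular** if the following three conditions hold.

1. $S(P,h)$ is a single point $f$.
2. There is a constant $C$ such that $\|g-f\|\le C\,d_{TV}(P,Q)$ for all laws $Q$ and all $g\in S(Q,h)$.
3. For every $Q$ and every choice of $g_\varepsilon\in S((1-\varepsilon)P+\varepsilon Q,h)$, the norm limit $\mathrm{IF}(Q)=\lim_{\varepsilon\downarrow0}(g_\varepsilon-f)/\varepsilon$ exists.

Hampel's influence function $z\mapsto\mathrm{IF}(\delta_z)$ is then bounded by $C$.

The **growth constant** $\theta(P,h)$ is the supremum of those $\delta\in[0,1]$ for which some $f$ satisfies
$$F_{P,h}(f+v)\ge F_{P,h}(f)+\delta\lambda\|v\|^2\quad\text{for all }v\in H.$$
Put $\Sigma=\int A_\omega^*A_\omega\,dP^m$, so that $\operatorname{tr}\Sigma\le\kappa^2$.

**Theorem 1.** *Assume (W), and let $P$ be any law.*

*(a) For almost every $h$, we have $\theta(P,h)>0$, and $(P,h)$ is regular with $C=2mc\kappa/(\lambda\theta(P,h))$. The derivative is given by (11) below.*

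*(b) Put $\Lambda=\beta\kappa^2/\lambda$. Let $h=h_0+\xi$, where $\xi\sim N(0,\sigma^2\Sigma)$ and $h_0$ is fixed or independent of $\xi$. Then*
$$\Pr\{\theta(P,h)<\delta\}\le\Lambda\Big(2+\frac c{\sigma\lambda}\Big)\delta\qquad\text{for }0<\delta\le\frac1{2(1+\Lambda)}.$$

Under (D), for $f\in S(P,h)$, define
$$M=2\lambda I+\int A_\omega^*\,\nabla_t^2L(\omega,A_\omega f)\,A_\omega\,dP^m,\qquad 
\psi(z)=\sum_{i=1}^m\int\nabla\ell_\omega(f)\,d(P^{i-1}\otimes\delta_z\otimes P^{m-i}).$$

**Theorem 2.** *Assume (D).*

*(a) We have $\theta(P,h)>0$ if and only if $S(P,h)=\{f\}$ and $M$ is invertible. In that case $(P,h)$ is regular and, uniformly over $Q$ and $g\in S(Q,h)$,*
$$g=f-M^{-1}\int\psi\,d(Q-P)+o\big(d_{TV}(P,Q)\big).\tag{1}$$
*If $L$ is convex, this holds for every $(P,h)$.*

*(b) If (C) holds and $\nabla_t^2L$ is jointly continuous, then $\{P:\theta(P,h)>0\}$ is weakly open.*

The convex case of (a), with $m=2$ and $h=0$, contains Theorem 5.3 of [1].

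For $\mathbf z\in Z^n$ let $D_{\mathbf z}$ be the empirical measure. An **estimator** is any sequence of Borel maps $\hat f_n(\mathbf z)\in S(D_{\mathbf z},h)$. Its **bootstrap** is the measure-valued statistic
$$\hat B_n(\mathbf z)=n^{-n}\sum_{i_1,\dots,i_n=1}^n\delta_{\hat f_n(z_{i_1},\dots,z_{i_n})}.$$
Spaces of laws carry the bounded Lipschitz metric $d_{BL}$. A sequence of statistics is **qualitatively robust** at $P$ if the distance between its laws under $Q^n$ and $P^n$ tends to $0$, uniformly in $n$, as $Q\to P$ weakly.

**Theorem 3.** *Assume (C), and let $P$ be any law. For almost every $h$, every estimator and its bootstrap are qualitatively robust at $P$. If $L$ is convex, this holds for every $h$.*

A **residual loss** is a loss "represented by $\rho$" in the sense of [1]. Here $Z=X\times\mathbb R$, $H$ is the RKHS of a bounded continuous kernel $k$ on a Polish space $X$, $m=2$, and
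$$A_\omega f=f(x)-f(x'),\qquad L(\omega,t)=\rho(y-y'-t),$$
with $\rho$ Lipschitz. Condition (C) is then automatic. Up to scale, MEE is the case $\rho(u)=1-e^{-u^2/2}$. Let $P^h$ be the image of $P$ under $(x,y)\mapsto(x,y-h(x))$.

**Theorem 4.** *Take a residual loss and the unmodified penalty $\lambda\|f\|^2$.*

*(a) For every $P$ and almost every $h$, every estimator and its bootstrap are qualitatively robust at $P^h$. Under (W), Theorem 1 holds with $(P^h,0)$ in place of $(P,h)$.*

*(b) An estimator is qualitatively robust at $P$ if and only if $S(P,0)$ is a singleton and, for every $n$, $S(D_{\mathbf z},0)$ is a singleton for $P^n$-almost every $\mathbf z$.*

*(c) Let $\rho$ be $C^2$ with $\rho''$ bounded. Then $\mathcal O=\{P:\theta(P,0)>0\}$ is weakly open and dense. For $P\in\mathcal O$, the pair $(P,0)$ is regular and (1) holds.*

*(d) Suppose in addition that $\rho$ is even, bounded and nonconstant, and that $\rho(u)\to\sup\rho$ as $|u|\to\infty$, as for MEE. Let $P\notin\mathcal O$. If $S(P,0)$ is not a singleton, no estimator is qualitatively robust at $P$. If $S(P,0)=\{f\}$, some point $z$ has infinite influence:*
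$$\operatorname{dist}\big(f,\,S((1-\varepsilon)P+\varepsilon\delta_z,0)\big)/\varepsilon\to\infty\qquad(\varepsilon\downarrow0).$$

Besides textbook measure theory and convex analysis, we use two results.

- **Kirszbraun's theorem.** A Lipschitz map from a subset of a Hilbert space into a Hilbert space has a Lipschitz extension to the whole space.
- **The Aronszajn–Phelps theorem** [13]. A Lipschitz map between separable Hilbert spaces is Gâteaux differentiable, with bounded linear derivative, at almost every point in the above sense.

## 3. Deterministic facts

Put $r=c\kappa/(2\lambda)$. Every $\ell_\omega$ is $c\kappa$-Lipschitz. When $P$ is fixed we write $F_h=F_{P,h}$ and $R=R_{P^m}$. Note that
$$F_{h'}(u)=F_h(u)-2\lambda\langle h'-h,u\rangle+\text{const}.\tag{2}$$
For a bounded operator $B\ge0$, let $G(B)$ be the set of $h$ for which some $f$, called a *witness*, satisfies
$$F_h(g)\ge F_h(f)+\lambda\langle B(g-f),g-f\rangle\quad\text{for all }g.\tag{3}$$

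**Lemma 1.**

*(i) $S(P,h)$ is nonempty and lies within distance $r$ of $h$.*

*(ii) Let $h_n\to h$. Suppose that either $P_n=P$, or (C) holds and $P_n\to P$ weakly. If $F_{P_n,h_n}(f_n)-\min F_{P_n,h_n}\to0$, then a subsequence of $(f_n)$ converges in norm to a point of $S(P,h)$.*

*(iii) $G(B)$ is closed. If $B_d$ increases strongly to $B$, then $G(B)=\bigcap_dG(B_d)$. In particular $\{h:\theta(P,h)\ge\delta\}=G(\delta I)$ for $0\le\delta\le1$.*

*Proof.* Since $F_{P,h}(f)-F_{P,h}(h)\ge\lambda\|f-h\|^2-c\kappa\|f-h\|$, approximate minimizers are bounded.

Under either hypothesis of (ii), weak convergence $f_n\rightharpoonup f$ implies $R_{P_n^m}(f_n)\to R_{P^m}(f)$. If $P_n=P$, this is dominated convergence, because $A_\omega$ has finite rank. Under (C), take a Skorokhod representation $\omega_n\to\omega$ of $P_n^m\to P^m$. Then $A_{\omega_n}f_n\to A_\omega f$, and dominated convergence applies again.

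So $F_h$ is weakly sequentially lower semicontinuous and has a minimizer $f$. Comparing $f$ with $f+t(h-f)$ as $t\downarrow0$ gives $2\lambda\|f-h\|\le c\kappa$. This proves (i).

In (ii), pass to a subsequence with $f_n\rightharpoonup f$. For every $g$,
$$R(f)+\lambda\limsup\|f_n-h\|^2\le F_h(g).$$
Hence $f$ is a minimizer. Taking $g=f$ gives $\limsup\|f_n-h\|\le\|f-h\|$, so the convergence is in norm.

For (iii), witnesses are minimizers, and the right side of (3) is weakly sequentially lower semicontinuous in $f$. So a weak subsequential limit of witnesses for $h_n\to h$ is a witness for $h$. Likewise, such a limit of witnesses for the $B_d$ is a witness for every $B_d$, hence for $B$. ∎

Under (C), part (ii) shows that $S$ is compact-valued and upper semicontinuous, so Borel estimators exist.

**Lemma 2.** *Let $h\in G(\delta I)$ with $\delta>0$ and witness $f$. Then $S(P,h)=\{f\}$, and*
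$$\|g-f\|\le\frac{2mc\kappa}{\delta\lambda}\,d_{TV}(P,Q)\quad\text{for all }g\in S(Q,h),\tag{4}$$
$$\|u-f\|\le\frac2\delta\,\|h'-h\|\quad\text{for all }u\in S(P,h').\tag{5}$$
*Under (W), for every $h$, every $f\in S(P,h)$ and every $v$,*
$$F_h(f+v)-F_h(f)\ge\lambda\|v\|^2-\beta\langle\Sigma v,v\rangle.\tag{6}$$
*In particular $\theta\equiv1$ for convex $L$.*

*Proof.* Uniqueness is immediate. Since $F_{Q,h}(g)\le F_{Q,h}(f)$ and $d_{TV}(P^m,Q^m)\le m\,d_{TV}(P,Q)$,
$$\delta\lambda\|g-f\|^2\le\int(\ell_\omega(g)-\ell_\omega(f))\,d(P^m-Q^m)\le2mc\kappa\,\|g-f\|\,d_{TV}(P,Q).$$
Similarly, (2) gives $\delta\lambda\|u-f\|^2\le2\lambda\langle h'-h,u-f\rangle$.

For (6), the function $t\mapsto F_h(f+tv)-t^2(\lambda\|v\|^2-\beta\langle\Sigma v,v\rangle)$ is convex by (W), and its right derivative at $0$ is nonnegative. ∎

## 4. Quadratic growth under a Gaussian perturbation

The next lemma uses only the Lipschitz assumption on the loss.

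**Lemma 3.** *Let $(e_j)$ be a finite or countable orthonormal system, and let $a_j,\sigma_j>0$ with $\sum\sigma_j^2<\infty$. Let $h=h_0+\sum\sigma_j\xi_je_j$, where the $\xi_j$ are independent standard normal variables and $h_0$ is independent of them. Put $B=\sum\frac{a_j}{1+a_j}\,e_j\otimes e_j$. Then*
$$\Pr\{h\notin G(B)\}\le\sum a_j+s,\qquad s=r\Big(\sum a_j^2/\sigma_j^2\Big)^{1/2}.$$

*Proof.* **Reductions.** By Lemma 1(iii) and conditioning, we may assume that the system is finite and $h_0$ is fixed. Translating $R$, take $h_0=0$. Let $E$ be the span of the $e_j$, and define
$$V(u)=\frac1{2\lambda}\min_{w\perp E}\big[R(u+w)+\lambda\|w\|^2\big],\qquad u\in E.$$
The minimum is attained, and $V$ is $r$-Lipschitz. For $h\in E$,
$$\min_{w\perp E}F_h(u+w)=2\lambda\big(V(u)+\tfrac12|u-h|^2\big).$$
So $h\in G(B)$ whenever some $u\in E$ satisfies
$$V(u')+\tfrac12|u'-h|^2\ge V(u)+\tfrac12|u-h|^2+\tfrac12\langle B(u'-u),u'-u\rangle\quad\text{for all }u'\in E.\tag{7}$$
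Call such an $h$ *good*. In (7) we necessarily have $|u-h|\le r$, so the good set is closed.

We may assume that $V$ is smooth. Indeed, mollification gives smooth $r$-Lipschitz functions $V_n\to V$ uniformly. A point that is good for infinitely many $V_n$ is good for $V$, by taking a limit of the points $u$. By Fatou's lemma, a lower bound on the probability of being good passes to the limit.

**The contact set.** Let $D=\operatorname{diag}(a_j)$, so that $(I-B)^{-1}=I+D$ on $E$. Let $\mathcal C$ be the closed set of $u\in E$ such that
$$V(u')\ge V(u)+\langle\nabla V(u),u'-u\rangle-\tfrac12\langle(I-B)(u'-u),u'-u\rangle\quad\text{for all }u'\in E.$$
Define
$$\Theta(u)=u+\nabla V(u),\qquad Y(u)=u+(I+D)\nabla V(u).$$
These maps have three properties.

1. For $u\in\mathcal C$, expanding the squares shows that (7) holds with $h=\Theta(u)$. Since $B$ is positive definite on $E$, (7) determines $u$ from $h$. So $\Theta$ maps $\mathcal C$ injectively into the good set.
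2. $Y(\mathcal C)=E$. Indeed, for $y\in E$, any minimizer $u$ of $V(u)+\frac12\langle(I-B)(u-y),u-y\rangle$ lies in $\mathcal C$ and satisfies $Y(u)=y$.
3. On $\mathcal C$ we have $I-B+\nabla^2V\ge0$. Therefore
$$\det\Theta'=\det(I+\nabla^2V)\ge\det(I-B+\nabla^2V)=\det(I-B)\det Y'\ge0.$$

**Change of variables.** Let $\Gamma=\operatorname{diag}(\sigma_j^2)$, and let $\varphi$ be the density of $N(0,\Gamma)$. For $|p|\le r$,
$$\varphi(y-Dp)=\varphi(y)\exp\big(\langle D\Gamma^{-1}y,p\rangle-\tfrac12|\Gamma^{-1/2}Dp|^2\big)\ge\chi(y),$$
where $\chi(y)=\varphi(y)\exp(-r|D\Gamma^{-1}y|-s^2/2)$. Since $\Theta=Y-D\nabla V$, the area formula and properties 1–3 give
$$\Pr\{h\text{ is good}\}\ge\int_{\mathcal C}\varphi(\Theta)\det\Theta'\ge\det(I-B)\int_{\mathcal C}\chi(Y)\det Y'\ge\det(I-B)\int_E\chi.$$
By Cauchy–Schwarz, $r\int|D\Gamma^{-1}y|\,\varphi(y)\,dy\le s$. Jensen's inequality then gives $\int\chi\ge e^{-s-s^2/2}\ge1-s$. Finally, $\det(I-B)\ge1-\sum a_j$. Both $\det(I-B)$ and $\int\chi$ lie in $[0,1]$, so their product is at least $1-\sum a_j-s$. ∎

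**Proof of Theorem 1(b).** If $\beta\Sigma=0$, then $\theta=1$ by (6). Otherwise let $\mu_j$ be the positive eigenvalues of $\Sigma$, with orthonormal eigenvectors $e_j$. Put $x_j=\beta\mu_j/\lambda$, so that $\sum x_j\le\Lambda$. Apply Lemma 3 with $\sigma_j^2=\sigma^2\mu_j$ and $a_j=2\delta x_j$. The failure probability is at most
$$2\delta\Lambda+r\,\frac{2\delta\beta\kappa}{\lambda\sigma}=\Lambda\Big(2+\frac c{\sigma\lambda}\Big)\delta.$$
Since $2\delta(1+x_j)\le1$, we have $(1-\delta)a_j/(1+a_j)\ge\delta x_j$. That is, $(1-\delta)\lambda B\ge\delta\beta\Sigma$. For $h\in G(B)$, add $1-\delta$ times (3) to $\delta$ times (6). This gives $F_h(f+v)-F_h(f)\ge\delta\lambda\|v\|^2$. ∎

**Lemma 4.** *For every $P$, the set $S(P,h)$ is a singleton for almost every $h$. Under (W), $\theta(P,h)>0$ for almost every $h$.*

*Proof.* Both exceptional sets are Borel, since $\operatorname{diam}S(P,\cdot)$ and $\theta(P,\cdot)$ are upper semicontinuous by Lemma 1.

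Write a nondegenerate Gaussian vector as $h=h_0+\sum\sigma_j\xi_je_j$, with $(e_j)$ an orthonormal basis and all $\sigma_j>0$. Let $\Pi_d$ be the projection onto the span of $e_1,\dots,e_d$. Apply Lemma 3 to these $d$ vectors with $a_1=\dots=a_d\downarrow0$. Almost surely, for every $d$ there is $\alpha>0$ with $h\in G(\alpha\Pi_d)$. All minimizers then have the same image under every $\Pi_d$, so they coincide.

Assume (W). As $\Sigma$ is compact, we can fix $d$ with $2\beta\|\Sigma^{1/2}(I-\Pi_d)\|^2\le\lambda/2$. By (3) and (6), $F_h(f+v)-F_h(f)$ is bounded below by both
$$\alpha\lambda\|\Pi_dv\|^2\qquad\text{and}\qquad\tfrac\lambda2\|v\|^2-2\beta\kappa^2\|\Pi_dv\|^2.$$
A suitable convex combination of these is a positive multiple of $\|v\|^2$. ∎

## 5. The influence function: proof of Theorem 1(a)

Conditions 1 and 2 of regularity follow from Lemmas 2 and 4. To prove condition 3, we first differentiate the minimizer in $h$. We then show that, to first order, every contamination acts as a change of $h$.

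**Step 1: differentiation in $h$.** For $\delta\in\{1,\frac12,\frac13,\dots\}$ with $G(\delta I)\neq\emptyset$, the minimizer is a Lipschitz function on $G(\delta I)$, by (5). Extend it to a Lipschitz map $p_\delta:H\to H$. For almost every $h$, we have $\theta(P,h)>0$, and all the maps $p_\delta$ and $\operatorname{dist}(\cdot,G(\delta I))$ are Gâteaux differentiable at $h$. This exceptional set does not involve $Q$.

Fix such an $h$, and such a $\delta$ with $h\in G(\delta I)$. Put $f=p_\delta(h)$ and $J=p_\delta'(h)$. The distance function has a minimum at $h$, so its derivative there is zero. Hence for each $v\in H$ there are points $h_t\in G(\delta I)$ with
$$h_t=h+tv+o(t),\qquad p_\delta(h_t)=f+tJv+o(t).\tag{8}$$
By (5) applied at $h_t$, every $u_t\in S(P,h+tv)$ also satisfies $u_t=f+tJv+o(t)$.

**Step 2: $J$ is self-adjoint and nonnegative.** The function
$$\Psi(h')=\sup_u\big[\langle h',u\rangle-F_0(u)/(2\lambda)\big]$$
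is finite and convex. Each point of $S(P,h')$ is a subgradient of $\Psi$ at $h'$. Integrating along a segment gives
$$\Psi(h+tv)=\Psi(h)+t\langle f,v\rangle+t^2\pi(v)+o(t^2),\qquad\pi(v)=\tfrac12\langle Jv,v\rangle.$$
Insert this into $\Psi(h+tw)\ge\Psi(h+tv)+t\langle u_t,w-v\rangle$, divide by $t^2$, and let $t\downarrow0$. We obtain
$$\pi(w)\ge\pi(v)+\langle Jv,w-v\rangle\quad\text{for all }v,w.$$
So $Jv=\nabla\pi(v)=\frac12(J+J^*)v$. Taking $v=0$ gives $J\ge0$.

**Step 3: the candidate derivative.** Fix $Q$ and put $P_\varepsilon=(1-\varepsilon)P+\varepsilon Q$. Expanding $P_\varepsilon^m$ gives
$$(1-\varepsilon)^{-m}F_{P_\varepsilon,h}=F_h+\varepsilon T+\varepsilon^2E_\varepsilon,\tag{9}$$
where
$$T(u)=\sum_{i=1}^mR_{P^{i-1}\otimes Q\otimes P^{m-i}}(u)+m\lambda\|u-h\|^2$$
and the functions $E_\varepsilon$ are Lipschitz on bounded sets, uniformly for $\varepsilon\le\frac12$.

By (W), $T+m\beta\kappa^2\|\cdot-f\|^2$ is convex and continuous. Its subdifferential $K_Q$ at $f$ is nonempty, convex and weakly compact. Writing $T'(f;v)$ for the one-sided directional derivative, we have
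$$T(f+v)\ge T(f)+\langle\zeta,v\rangle-m\beta\kappa^2\|v\|^2\quad(\zeta\in K_Q),\qquad T'(f;v)=\max_{\zeta\in K_Q}\langle\zeta,v\rangle.\tag{10}$$
We claim that
$$\mathrm{IF}(Q)=w:=-\frac1{2\lambda}J\eta,\qquad\text{where }\eta\text{ minimizes }\langle J\zeta,\zeta\rangle\text{ over }\zeta\in K_Q.\tag{11}$$
Such an $\eta$ exists by Step 2 and weak compactness. It satisfies $\langle J\eta,\zeta-\eta\rangle\ge0$ for all $\zeta\in K_Q$. Therefore
$$T'(f;w)=\langle\eta,w\rangle.\tag{12}$$

**Step 4: comparison.** Apply (8) with $v=-\eta/(2\lambda)$. This gives $h_\varepsilon\in G(\delta I)$, with minimizer $f_\varepsilon$, such that
$$-2\lambda(h_\varepsilon-h)=\varepsilon\eta+o(\varepsilon),\qquad f_\varepsilon=f+\varepsilon w+o(\varepsilon).$$
Let $g_\varepsilon\in S(P_\varepsilon,h)$. By (4), $\|g_\varepsilon-f\|=O(\varepsilon)$.

Put $\tilde T(u)=T(u)-T(f)-\langle\eta,u-f\rangle$. Then $\tilde T(f_\varepsilon)=o(\varepsilon)$, by (12) and the local Lipschitz continuity of $T$. Also $\tilde T(g_\varepsilon)\ge-O(\varepsilon^2)$, by (10). Now use quadratic growth at $h_\varepsilon$, then (2), then the fact that $g_\varepsilon$ minimizes (9):
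$$\begin{aligned}
\delta\lambda\|g_\varepsilon-f_\varepsilon\|^2&\le F_{h_\varepsilon}(g_\varepsilon)-F_{h_\varepsilon}(f_\varepsilon)\\
&=F_h(g_\varepsilon)-F_h(f_\varepsilon)+\varepsilon\langle\eta,g_\varepsilon-f_\varepsilon\rangle+o(\varepsilon^2)\\
&\le\varepsilon\big(\tilde T(f_\varepsilon)-\tilde T(g_\varepsilon)\big)+o(\varepsilon^2)\ \le\ o(\varepsilon^2).
\end{aligned}$$
Hence $g_\varepsilon=f+\varepsilon w+o(\varepsilon)$, which proves (11). ∎

If each $L(\omega,\cdot)$ is differentiable, then $K_Q$ is the single point $\int\psi\,d(Q-P)$, and the derivative is linear in $Q-P$.

## 6. Proof of Theorem 2

By dominated convergence, $F_h$ is $C^2$ on $H$. Its Hessian at a minimizer $f$ is $M$, and $M\ge0$.

**(a)** If $\theta>0$, the minimizer is unique and $M\ge2\theta\lambda I$.

Conversely, suppose that $f$ is the unique minimizer and $M$ is invertible. Taylor's formula gives quadratic growth near $f$. The bound $F_h(f+v)-F_h(f)\ge\lambda\|v\|^2-2c\kappa\|v\|$ gives it for $\|v\|\ge4c\kappa/\lambda$. On the remaining annulus, $F_h-F_h(f)$ has positive infimum by Lemma 1(ii). Hence $\theta>0$.

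Now let $f\in S(P,h)$ be any minimizer, let $g\in S(Q,h)$, and put $\tau=d_{TV}(P,Q)$. The signed measure
$$Q^m-P^m=\sum_iQ^{i-1}\otimes(Q-P)\otimes P^{m-i}$$
has total variation $O(\tau)$. It differs from $\sum_iP^{i-1}\otimes(Q-P)\otimes P^{m-i}$ by $O(\tau^2)$. The gradients $\nabla\ell_\omega$ are uniformly bounded and uniformly Lipschitz. So the equation
$$0=\nabla F_{Q,h}(g)=\nabla F_{P,h}(g)+\int\nabla\ell_\omega(g)\,d(Q^m-P^m)$$
gives, uniformly in $Q$,
$$M(g-f)+\int\psi\,d(Q-P)=o(\|g-f\|)+O\big(\tau\|g-f\|+\tau^2\big).\tag{13}$$
If $\theta>0$, then $\|g-f\|=O(\tau)$ by (4). Then (1) and regularity follow. For convex $L$ we have $\theta=1$.

**(b)** Let $\theta=\theta(P,h)>0$ and $P_n\to P$ weakly. If $u_n\to f$, a Skorokhod representation and dominated convergence give $\nabla^2F_{P_n,h}(u_n)\to M$ in operator norm. Hence there is a ball around $f$ on which $\nabla^2F_{P_n,h}\ge\theta\lambda I$ for all large $n$. By Lemma 1(ii), this ball eventually contains $S(P_n,h)$. So the minimizer for $P_n$ is unique and has an invertible Hessian, and (a) applies. ∎

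## 7. Proof of Theorem 3

By Lemma 1(ii), $\operatorname{diam}S(D_{\mathbf z},h)$ is upper semicontinuous in $(\mathbf z,h)$. By Lemma 4, for each $\mathbf z$ it vanishes for almost every $h$. Fubini's theorem therefore gives both of the following for almost every $h$:

1. $S(P,h)=\{f\}$;
2. for every $n$ and $P^n$-almost every $\mathbf z$, the minimizer is unique for $\mathbf z$ and for each of its $n^n$ resamples.

For convex $L$, both hold for every $h$.

Assume 1 and 2. Let $Q_j\to P$ weakly and let $n_j$ be any sample sizes. We must show that the distance between the laws under $Q_j^{n_j}$ and $P^{n_j}$ tends to $0$. Passing to subsequences, there are two cases.

*Case $n_j=n$ constant.* By 2 and Lemma 1(ii), $\hat f_n$ and $\hat B_n$ are continuous at $P^n$-almost every point. The continuous mapping theorem applies.

*Case $n_j\to\infty$.* Draw $\mathbf z\sim Q_j^{n_j}$, and let $\mathbf z^*$ be a uniformly chosen resample. For bounded continuous $\phi$, both $\int\phi\,dD_{\mathbf z}$ and $\int\phi\,dD_{\mathbf z^*}$ have mean $\int\phi\,dQ_j$ and variance at most $2\|\phi\|_\infty^2/n_j$. Countably many such $\phi$ generate the weak topology. So $D_{\mathbf z}$ and $D_{\mathbf z^*}$ tend to $P$ in probability.

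By 1 and Lemma 1, $\hat f_{n_j}(\mathbf z)$ and $\hat f_{n_j}(\mathbf z^*)$ are bounded and tend to $f$ in probability. Hence also
$$\mathbb E\,d_{BL}\big(\hat B_{n_j}(\mathbf z),\delta_f\big)\le\mathbb E\,\|\hat f_{n_j}(\mathbf z^*)-f\|\to0.$$
The same holds with $P$ in place of $Q_j$. So for each statistic the two laws have the same limit. ∎

The argument for the estimator alone did not use uniqueness for resamples.

## 8. Proof of Theorem 4

For a residual loss, $F_{P^h,0}(f)=F_{P,h}(f+h)-R_{P^2}(h)$. Hence, for every law $P$,
$$S(P^h,0)=S(P,h)-h,\qquad\theta(P^h,0)=\theta(P,h).\tag{14}$$

**(a)** The shift $(x,y)\mapsto(x,y-h(x))$ is a homeomorphism of $Z$. It preserves mixtures, empirical measures, total variation and weak convergence. So (14) transfers Theorems 1 and 3.

**(b)** Sufficiency was proved in Section 7. For necessity, fix $v\in H$. For a law $D$, let $W(D)$ be the maximum minus the minimum of $\langle\cdot,v\rangle$ on $S(D,0)$.

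If $u\in S(D,0)$ and $u_t\in S(D,tv)$, adding the two optimality inequalities gives $t\langle u_t-u,v\rangle\ge0$. By (14), for $t>0$ and $g_\pm\in S(D^{\pm tv},0)$,
$$\langle g_+-g_-,v\rangle\ge W(D)-2t\|v\|^2.\tag{15}$$
Let $\Delta_n(t)$ be the mean of $\langle\hat f_n,v\rangle$ under sampling from $P^{tv}$, minus its mean under sampling from $P^{-tv}$. Since $\|\hat f_n\|\le r$, qualitative robustness gives $\sup_n|\Delta_n(t)|\to0$ as $t\downarrow0$.

Shift one sample $\mathbf z\sim P^n$ in both directions. Then (15) gives
$$\Delta_n(t)\ge\mathbb E\,W(D_{\mathbf z})-2t\|v\|^2.$$
Empirical measures converge weakly almost surely. So Lemma 1(ii), Fatou's lemma and (15) with $D=P$ give
$$\liminf_n\Delta_n(t)\ge W(P)-2t\|v\|^2.$$
Letting $t\downarrow0$, we find that $W(P)=0$, and that $W(D_{\mathbf z})=0$ almost surely for every $n$. Now let $v$ run through an orthonormal basis.

**(c)** Theorem 2 gives everything except density. Nondegenerate Gaussian measures have full support. So by (a) there are $h_n\to0$ with $P^{h_n}\in\mathcal O$, and $P^{h_n}\to P$ weakly.

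**(d)** The first assertion follows from (b). Suppose $S(P,0)=\{f\}$. By Theorem 2, $M$ is not invertible. Since $M-2\lambda I$ is compact, $Mv=0$ for some $v\ne0$. The function $v$ is not constant, because otherwise $A_\omega v\equiv0$ and $Mv=2\lambda v$.

Write $e=y-f(x)$ for the residual. For $z_0=(x_0,f(x_0)+e_0)$,
$$\langle\psi(z_0),v\rangle=-2\int\rho'(e_0-e)\,\big(v(x_0)-v(x)\big)\,dP(x,y).$$
Suppose this were constant in $(x_0,e_0)$. Comparing two points $x_0$ at which $v$ differs gives $\int\rho'(e_0-e)\,dP=0$ for all $e_0$. So $\int\rho(e_0-e)\,dP$ is constant, and letting $e_0\to\infty$ shows that it equals $\sup\rho$. Then $\rho(e_0-e)=\sup\rho$ for every $e_0$ and every $e$ in the support of the residual law. Thus $\rho$ is constant, a contradiction.

Hence some $z$ satisfies $\gamma:=\langle\psi(z)-\int\psi\,dP,\,v\rangle\ne0$. Suppose that minimizers $g_\varepsilon$ for $(1-\varepsilon)P+\varepsilon\delta_z$ satisfied $\|g_\varepsilon-f\|=O(\varepsilon)$ along a sequence $\varepsilon\downarrow0$. Taking the inner product of (13) with $v$ would give $\varepsilon\gamma=o(\varepsilon)$, which is impossible. ∎

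## 9. Sharpness

In the first two examples we use an even residual loss and points $x_0,x_1$ with $\phi=k(\cdot,x_1)-k(\cdot,x_0)\ne0$. Let
$$P=\tfrac12\delta_{(x_0,0)}+\tfrac12\,\delta_{x_1}\otimes\nu,$$
with $\nu$ symmetric, and put $\lambda'=\lambda/\|\phi\|^2$. For $h=0$, the minimizers for $(1-\varepsilon)P+\varepsilon\delta_{(x_1,y_0)}$ are the functions $t\phi/\|\phi\|^2$, where $t$ minimizes
$$\tfrac12(1-\varepsilon)^2\int\big(\rho(y-t)-\rho(y)\big)\,d\nu(y)+\varepsilon(1-\varepsilon)\rho(y_0-t)+\lambda't^2.\tag{16}$$

**Example 1: MEE has exceptional laws, and the order $\delta$ in Theorem 1(b) is optimal.** Let $\rho(u)=1-e^{-u^2/2}$, $\nu=\frac12(\delta_2+\delta_{-2})$ and $\lambda'<\frac34e^{-2}$. At $\varepsilon=0$, (16) is even, and its second derivative at $0$ is $2\lambda'-\frac32e^{-2}<0$. So the minimizers come in pairs $\pm f_0\ne0$.

For $0<\varepsilon<1$, comparing $t$ with $-t$ shows that all minimizers have $t\ge0$ if $y_0=2$, and $t\le0$ if $y_0=-2$. Whichever minimizer is selected at $P$, one of these two contaminations makes the estimator jump.

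If $\theta(P,h)>0$, applying (5) with $h'=0$ and $u=\pm f_0$ gives $\theta(P,h)\le2\|h\|/\|f_0\|$. Here $\Sigma$ has rank one. So for $h\sim N(0,\sigma^2\Sigma)$ there is $c'>0$ with $\Pr\{\theta(P,h)<\delta\}\ge c'\delta$ for all small $\delta$.

**Example 2: convex nonsmooth losses also have exceptional laws.** Let $\rho(u)=|u|$ and $y_0=1$. Choose $\nu$ with a bounded density such that $\nu([0,t])/t$ has no limit as $t\downarrow0$. We have $t_0=0$, and for small $\varepsilon$ the minimizer $t_\varepsilon>0$ solves
$$(1-\varepsilon)^2\,\nu([0,t_\varepsilon])+2\lambda't_\varepsilon=\varepsilon(1-\varepsilon).$$
It is continuous in $\varepsilon$ and tends to $0$. Thus $\varepsilon/t_\varepsilon=\nu([0,t_\varepsilon])/t_\varepsilon+2\lambda'+o(1)$ is bounded and has no limit. The influence function does not exist.

**Example 3: weak convexity cannot be dropped from Theorem 1(a).** Take $m=1$; a pairwise loss may simply ignore its second observation. Let $H=\ell^2$, $Z=\{0,1,2,\dots\}$ and $\lambda=\frac12$. For $j\ge1$ put
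$$P\{j\}=2^{-j},\qquad A_jf=f_j,\qquad L(j,t)=\operatorname{dist}(t,4^{-j}\mathbb Z).$$
Put $A_0f=\sum_jf_j/j$ and $L(0,t)=t$. Let the coordinates $h_j\sim N(0,4^{-j})$ be independent, so that $h$ is a nondegenerate Gaussian vector.

Under $(1-\varepsilon)P+\varepsilon\delta_0$, the $j$-th coordinate of a minimizer $g_\varepsilon$ minimizes
$$(1-\varepsilon)2^{-j}\operatorname{dist}(t,4^{-j}\mathbb Z)+\tfrac12(t-h_j+\varepsilon/j)^2.$$
For $\varepsilon\le\frac12$, the slope $(1-\varepsilon)2^{-j}$ exceeds half the lattice spacing. So this coordinate is a lattice point nearest to $h_j-\varepsilon/j$.

Let $U_j$ be the fractional part of $4^jh_j+\frac12$; almost surely all $U_j>0$. At $\varepsilon_j=2j4^{-j}U_j$ the nearest lattice point has changed. Hence
$$\|g_{\varepsilon_j}-g_0\|/\varepsilon_j\ge1/(2jU_j).$$
The $U_j$ are independent. Their densities on $[0,1)$ have a common positive lower bound, since $4^jh_j$ has standard deviation at least $2$. Since $\sum1/j=\infty$, the second Borel–Cantelli lemma gives $\liminf jU_j=0$ almost surely. As $\varepsilon_j\to0$, the difference quotients are almost surely unbounded, although the loss is Lipschitz.

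## References

1. A. Christmann, D.-X. Zhou, On the robustness of regularized pairwise learning methods based on kernels, *J. Complexity* 37 (2016); arXiv:1510.03267. Numbering follows the arXiv version.
2. P. Gensler, A. Christmann, On the robustness of kernel-based pairwise learning, arXiv:2010.15527.
3. A. Christmann, D. Xiang, D.-X. Zhou, Total stability of kernel methods, arXiv:1709.07625.
4. K. Strohriegl, Qualitative robustness for bootstrap approximations, arXiv:1702.05933.
5. R. Hable, A. Christmann, Qualitative robustness of support vector machines, *J. Multivariate Anal.* 102 (2011); arXiv:0912.0874.
6. A. Christmann, A. Van Messem, Bouligand derivatives and robustness of support vector machines for regression, *J. Mach. Learn. Res.* 9 (2008).
7. A. H. Li, J. Bradic, Boosting in the presence of outliers: adaptive classification with non-convex loss functions, arXiv:1510.01064.
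8. S. Zhang, H. Xu, H. Sun, Statistical robustness of kernel learning estimator with respect to data perturbation, arXiv:2406.10555.
9. M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).
10. G. Cox, Almost sure uniqueness of a global minimum without convexity, arXiv:1803.02415.
11. K. Khanin, K. Zhang, Hyperbolicity of minimizers and regularity of viscosity solutions for random Hamilton–Jacobi equations, arXiv:1201.3381.
12. F. R. Hampel, A general qualitative definition of robustness, *Ann. Math. Statist.* 42 (1971).
13. R. R. Phelps, Gaussian null sets and differentiability of Lipschitz map on Banach spaces, *Pacific J. Math.* 77 (1978).
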